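\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Bq}{\mathfrak{B}^3_q(m)}
\newcommand{\Bskel}{\widehat{\mathfrak{B}}^3_q(m)}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ra}{\mathbf{a}}
\newcommand{\rb}{\mathbf{b}}
\newcommand{\rc}{\mathbf{c}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cj}[2]{{}^{#1}\!{#2}}

\title{A short proof of coboundary expansion inside\\ the $B_3$-type coset complex HDXs}
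\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O'Donnell and Singer~\cite{OS24} proved that the $B_3$-type coset complexes over~$\F_q$ yield $2$-dimensional cosystolic expanders when $q$ is a large power of~$5$. To show coboundary expansion of the links, they combined (1)~a computer calculation over~$\F_5$ with (2)~a long derivation, one root and one degree at a time, of the Steinberg relations over $\F_{5^k}[x]$.

We give a short proof that needs neither. It has two steps: (1)~a pigeonhole argument on five points shows that the $\F_2$-homology of both links vanishes; (2)~the same argument applies to an infinite product of links, which bounds the size of fillings uniformly in~$q$. The proof works for every sufficiently large odd prime power~$q$, with constants independent of the characteristic.
\end{abstract}

\section{Introduction}

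Among the bounded-degree \emph{high-dimensional expanders (HDXs)}, some of the most concrete are the coset complexes of Kaufman--Oppenheim~\cite{KO18}, together with their generalization to Chevalley groups by O'Donnell--Pratt~\cite{OP22}. Their spectral expansion has an elementary proof. Their \emph{cosystolic} expansion, which is the property behind topological overlap~\cite{Gro10,DKW18}, has been much harder to establish. Kaufman and Oppenheim~\cite{KO21} proved it in type~$A_3$, and O'Donnell and Singer~\cite{OS24} proved it in type~$B_3$, in characteristic~$5$ and with computer assistance. The purpose of this paper is to give an elementary proof in type~$B_3$.

\subsection{Our main theorem}

For an odd prime power $q$ and $m\ge 6$, let $\Bq$ be the $3$-dimensional $B_3$-type coset complex of~\cite{OP22} (see Definition~\ref{def:op}), and let $\Bskel$ be its $2$-skeleton. With $q$ fixed and $m\to\infty$, these form a growing family of bounded degree.

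\begin{theorem}[Main]\label{thm:main}
There are universal constants $q_0,\epsilon_0,\mu_0>0$ such that $\Bskel$ is an $(\epsilon_0,\mu_0)$-cosystolic expander for every odd prime power $q\ge q_0$ and every $m\ge 6$.
\end{theorem}

The case $q=5^k$ is the main theorem of~\cite{OS24}. As in that paper, topological expansion then follows from Gromov's criterion~\cite{Gro10,DKW18}.

\subsection{Showing coboundary expansion}

The local-to-global theorems of~\cite{EK16,DD23} reduce Theorem~\ref{thm:main} to a statement about links. This is where all the difficulty lies.

\begin{theorem}[Key technical theorem]\label{thm:key}
There is a universal constant $\delta_0>0$ such that, for every odd prime power $q\ge5$ and every $m\ge6$, each vertex-link of $\Bq$ has $1$-coboundary expansion at least~$\delta_0$.
\end{theorem}

By the cone method~\cite{Gro10,LMM16,KO21}, it is enough to fill every short loop in a link, over~$\F_2$, with boundedly many triangles. Each link is a coset complex of a unipotent group, and its loops correspond to relations in that group.

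In type $A_3$, Kaufman and Oppenheim~\cite{KO21} found the fillings by deriving a presentation of the group, starting from a theorem of Biss and Dasgupta~\cite{BD01}. Type $B_3$ has two links, ``small'' and ``large'', and computations in~\cite{OS24} indicate that simple connectivity can fail. There, fillings for ungraded versions of the links over~$\F_5$ come from rank computations, on matrices with up to about two million rows. The fillings are then lifted to $\F_{5^k}[x]$, and every Steinberg relation is derived from the lifts. These derivations were later checked in Lean~\cite{WBCS25}.

Other work on the links of coset complexes treats type~$A$~\cite{KOW24,OS25}, or Kac--Moody--Steinberg complexes~\cite{OV25}. The latter have different links, namely opposition complexes in spherical buildings, which can be studied geometrically.

\subsection{Our new techniques, part I: Five points on a line}

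A link group $G$ is generated by three root subgroups $A,B,C$. In both links we can arrange that the conjugates of~$A$ commute with each other. If some loop has no $\F_2$-filling, then $G$ has a nontrivial extension $E$ by an elementary abelian $2$-group, generated by copies of $A,B,C$, in which all relations involving only two of them survive. Since $G$ has odd order, we can rule this out by proving just one thing: \emph{the conjugates of $A$ still commute in~$E$}.

These conjugates are indexed by the points of a vector space, and along certain lines they vary as polynomials of degree at most~$2$. So among five points of such a line, any three determine the rest. Our key step, Lemma~\ref{lem:five}, concerns two parallel lines. If five corresponding pairs of conjugates commute, then all the conjugates on one line commute with all those on the other. Morally, the reason is that two nonzero quadratics cannot together vanish at five points. Moving from line to line then covers the whole space.

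The argument treats both links at once and derives no presentation. The use of odd order against $\F_2$~coefficients also appears in~\cite{KOW24,OAI26}, where it serves to show vanishing of the \emph{global} cohomology of type-$A$ complexes.

\subsection{Our new techniques, part II: Uniform bounds from products}

Nothing in the above requires $G$ to be finite, and its hypotheses pass to direct products. We may therefore combine all the short loops of a given color pattern, over all~$q$, into one loop in an infinite product. A finite filling of that loop projects to fillings of all the others. So we never count derivation steps, although we also do not obtain a numerical value for~$\delta_0$. Compactness arguments of this kind are familiar from the study of bounded generation; see~\cite{Mor07}.

The new argument occupies Sections~\ref{sec:vanish} and~\ref{sec:uniform}. We use no result of~\cite{OS24}. Our only outside inputs are the local-to-global Theorem~\ref{thm:l2g} and textbook facts about Chevalley groups.

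\section{Preliminaries}

We write $\cj{g}{h}=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. All chains and cochains are over~$\F_2$.

\subsection{Expansion definitions}

Let $X$ be a finite pure simplicial complex. A random $j$-face is obtained by taking a uniform top-dimensional face and then a uniform $j$-face of it. For a $j$-cochain $f$, let $\|f\|$ be the probability that $f$ is nonzero on a random $j$-face, and let $\dist(f,f')=\|f+f'\|$. Let $\delta$ be the coboundary operator, $Z^j$ the cocycles, and $B^j$ the coboundaries ($B^0$ consists of the constants). We write $\lambda_2(X)$ for the second-largest eigenvalue of the random walk on the weighted $1$-skeleton.

\begin{definition}
$X$ has \emph{$j$-coboundary expansion at least $\kappa$} if $\|\delta f\|\ge\kappa\dist(f,B^j)$ for all $j$-cochains~$f$. It is an \emph{$(\epsilon,\mu)$-cosystolic expander} if, for each $0\le j<\dim X$, all $j$-cochains satisfy $\|\delta f\|\ge\epsilon\dist(f,Z^j)$, and all $f\in Z^j\setminus B^j$ satisfy $\|f\|\ge\mu$.
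\end{definition}

\subsection{Cosystolic expansion from local conditions}

\begin{theorem}[\cite{Opp18,EK16,DD23}]\label{thm:l2g}
For every $\kappa>0$ there are $\gamma,\epsilon,\mu>0$ with the following property. Let $X$ be a finite pure $3$-dimensional complex whose triangles all lie in equally many tetrahedra. Suppose that $X$ and its vertex-links are connected, that every edge-link has $\lambda_2\le\gamma$, and that every vertex-link has $1$-coboundary expansion at least~$\kappa$. Then the $2$-skeleton of $X$ is an $(\epsilon,\mu)$-cosystolic expander.
\end{theorem}

The three sources combine as follows. We may assume that $\kappa\le 1/2$ and that $\gamma$ is small. Trickling down~\cite{Opp18} gives $\lambda_2\le\lambda:=\gamma/(1-2\gamma)$ for $X$ and for all vertex- and edge-links. Hence they all have $0$-coboundary expansion at least $1-\lambda\ge\kappa$, and they are $\lambda$-skeleton expanders in the sense of~\cite{EK16}. Then \cite[Thm.~1.2]{DD23} gives $\|\delta f\|\ge(\kappa^2/24-e\lambda)\dist(f,Z^1)$ for $1$-cochains. The main theorem of~\cite{EK16} supplies $\mu$; both $\mu$ and the required bound on $\lambda$ depend on~$\kappa$ alone. The hypothesis on triangles ensures that $X$ and its $2$-skeleton carry the same weights.

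\subsection{Cones and fillings}

A \emph{filling} of a closed walk is a finite set of triangles whose boundary is the $\F_2$-sum of the walk's edges. The next lemma is the cone method of~\cite{Gro10,LMM16,KO21}.

\begin{lemma}\label{lem:cone}
Let a finite group $G$ act on a pure $2$-dimensional complex $X$, transitively on triangles. Suppose that all vertices are within distance $D$ of some vertex $o$, and that every closed walk of length at most $2D+1$ has a filling by at most $R$ triangles. Then $X$ has $1$-coboundary expansion at least~$1/R$.
\end{lemma}

\begin{proof}
Fix a shortest path $P_v$ from $o$ to each vertex $v$. For each edge $e=\{v,v'\}$, fix a filling $T_e$ of $P_v+e+P_{v'}$ with $|T_e|\le R$. Given a $1$-cochain $f$ and $g\in G$, define a $0$-cochain by $\phi_g(gv)=\sum_{e\in P_v}f(ge)$. Then
\[
(f+\delta\phi_g)(ge)=\sum_{\tau\in T_e}\delta f(g\tau).
\]
When $g$ is uniform, each $g\tau$ is a uniform triangle, so the right side is nonzero with probability at most $R\|\delta f\|$. Averaging over $e$ gives $\mathbb{E}_g\|f+\delta\phi_g\|\le R\|\delta f\|$.
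\end{proof}

\subsection{Coset complexes}

Given subgroups $H_1,\dots,H_k$ of a group $G$, the \emph{coset complex} $\CC(G;H_1,\dots,H_k)$ has the cosets $gH_i$ as its vertices of color~$i$, and the sets $\{gH_1,\dots,gH_k\}$ as its maximal faces. The group $G$ acts transitively on these faces, and the complex is connected if the $H_i$ generate~$G$. The link of a face with color set $T$ is the coset complex of $H_T=\bigcap_{i\in T}H_i$ with respect to the subgroups $H_T\cap H_j$, $j\notin T$.

For subgroups $A,B,C$ generating a possibly infinite group $G$, we abbreviate
\[
X(A,B,C)=\CC(G;H_1,H_2,H_3),\quad\text{where } H_1=\langle B,C\rangle,\ H_2=\langle A,C\rangle,\ H_3=\langle A,B\rangle .
\]
We write $v_i$ for the vertex $H_i$, so that $\Delta=\{v_1,v_2,v_3\}$ is a triangle.

\subsection{Root systems and Chevalley groups}

The root system $B_3$ consists of the integer vectors in $\mathbb{R}^3$ of length $1$ (short) or $\sqrt2$ (long). Its Chevalley group over a field $\mathfrak F$ is generated by elements $u_\zeta(f)$, for roots $\zeta$ and $f\in\mathfrak F$. We use three facts from~\cite[Ch.~3]{Ste16}.
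\begin{itemize}
\item \emph{Linearity.} $u_\zeta(f)u_\zeta(g)=u_\zeta(f+g)$.
\item \emph{Commutator formula.} For $\eta\ne-\theta$, we have $[u_\eta(f),u_\theta(g)]=\prod u_{i\eta+j\theta}(n_{ij}f^ig^j)$. The product is over the roots $i\eta+j\theta$ with integers $i,j\ge1$, and the constants $n_{ij}\in\{\pm1,\pm2\}$ do not depend on $f,g$.
\item \emph{Uniqueness.} Fix a linear functional vanishing on no root. A product $\prod u_\zeta(f_\zeta)$ over the positive roots, in a fixed order, determines its entries $f_\zeta$. The subgroups $U^+$ and $U^-$ generated by the positive and negative root elements meet trivially.
\end{itemize}

\section{Chevalley coset complexes and their properties}

\subsection{The complexes and their unipotent subgroups}

Let $\cS$ consist of the following four roots, which sum to zero:
\[
\alpha=(1,-1,0),\qquad \beta=(0,1,-1),\qquad \psi=(0,0,1),\qquad \omega=(-1,0,0).
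\]

\begin{definition}[\cite{OP22}]\label{def:op}
Let $q$ be odd and $m\ge6$. Let $\Gamma$ be the $B_3$-type Chevalley group over $\F_{q^m}=\F_q[x]/(p(x))$. For $J\subsetneq\cS$, let $H_J\le\Gamma$ be generated by the $u_\zeta(f)$ with $\zeta\in J$ and $\deg f\le1$. Then $\Bq=\CC\bigl(\Gamma;(H_{\cS\setminus\{\zeta\}})_{\zeta\in\cS}\bigr)$.
\end{definition}

Let $J^+$ be the set of roots that are nonnegative integer combinations of~$J$. The \emph{height} $\hgt\zeta$ of such a root is the sum of its coefficients. We order each of the four triples $J$ as $(\ra,\rb,\rc)$ according to this table.
\begin{center}
\begin{tabular}{c|c|l}
Link & $(\ra,\rb,\rc)$ & Remaining roots of $J^+$\\ \hline
large & $(\alpha,\beta,\psi)$, $(\beta,\alpha,\omega)$ & $\ra+\rb,\ \rb+\rc,\ \rb+2\rc,\ \ra+\rb+\rc,\ \ra+\rb+2\rc,\ \ra+2\rb+2\rc$\\
small & $(\beta,\psi,\omega)$, $(\alpha,\omega,\psi)$ & $\ra+\rb,\ \rb+\rc,\ \ra+2\rb,\ \ra+\rb+\rc$
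\end{tabular}
\end{center}

The following lemma is essentially in~\cite{OP22}.

\begin{lemma}\label{lem:structure}
For $J\subsetneq\cS$, the group $H_J$ consists of the products $\prod_{\zeta\in J^+}u_\zeta(f_\zeta)$, ordered by height, with $\deg f_\zeta\le\hgt\zeta$. Each of its elements is a product of at most $r_0$ of its defining generators, where $r_0$ is a universal constant.
\end{lemma}

\begin{proof}
Let $P_h$ be generated by the $u_\zeta(f)$ with $\zeta\in J^+$, $\hgt\zeta\ge h$ and $\deg f\le\hgt\zeta$. The commutator formula gives $[P_h,P_k]\le P_{h+k}$, and $P_6=1$. So $P_1$ is exactly the stated set of products, and it contains~$H_J$.

We show by induction that each element of $P_h$ agrees, modulo $P_{h+1}$, with a bounded word in the generators. This is clear for $h=1$. By the table, a root $\zeta$ of height $h\ge2$ equals $\eta+\theta$ for some $\eta\in J^+$ and $\theta\in J$. If $\deg f\le h$, write $f=n_{11}(f_0+xf_1)$ with $\deg f_0,\deg f_1\le h-1$. Then
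\[
u_\zeta(f)\equiv[u_\eta(f_0),u_\theta(1)]\,[u_\eta(f_1),u_\theta(x)]\pmod{P_{h+1}}.
\]
Here the $u_\eta(f_i)$ matter only modulo $P_h$, so the induction hypothesis applies to them. Using the claim for $h=1,\dots,5$ in turn writes any element of $P_1$ as a bounded word.
\end{proof}

\begin{proposition}[\cite{OP22}]\label{prop:op}
\begin{enumerate}
\item $H_J\cap H_{J'}=H_{J\cap J'}$ for all $J,J'\subsetneq\cS$.
\item $\Bq$ is connected.
\item Every edge-link of $\Bq$ has $\lambda_2\le\sqrt{2/q}$.
\end{enumerate}
\end{proposition}

Since \cite{OP22} works with prime $q$, we include the short proof for prime powers in Appendix~\ref{app:op}. By item~1, each triangle lies in exactly $q^2$ tetrahedra, and each vertex-link is isomorphic to
\begin{equation}\label{eq:link}
X(A,B,C),\qquad A=H_{\{\ra\}},\quad B=H_{\{\rb\}},\quad C=H_{\{\rc\}},
\end{equation}
for one of the triples in the table.

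\subsection{What we need from the links}

\begin{definition}\label{def:adm}
A triple of subgroups $(A,B,C)$ generating a group $G$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $G$ has no element of order $2$, and every element of $A$ is a square in $A$.
\item[(A2)] $A$ commutes with $C$.
\item[(A3)] $A$ lies in an abelian normal subgroup of $G$ that meets $\langle B,C\rangle$ trivially, and $B$ lies in an abelian normal subgroup of $\langle B,C\rangle$.
\item[(A4)] For each $b\in B$ there are $b_1,\dots,b_5\in B$, with $b_1=1$ and $b_2=b$, such that the product of any three of the groups $\cj{b_1}{A},\dots,\cj{b_5}{A}$ contains the other two.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:adm}
For odd $q\ge5$, the triples in \eqref{eq:link} are admissible.
\end{lemma}

\begin{proof}
(A1) holds because $|H_J|$ is a power of $q$. (A2) holds because no root has the form $i\ra+j\rc$ with $i,j\ge1$.

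For (A3), note that no root in $J^+$ has $\ra$-coefficient above~$1$. By the commutator formula, the root elements of $H_J$ with $\ra$-coefficient $1$ therefore generate an abelian normal subgroup. It meets $H_{\{\rb,\rc\}}$ trivially by uniqueness. In the same way, no root in $\{\rb,\rc\}^+$ has $\rb$-coefficient above~$1$, which gives the second half of~(A3).

For (A4), let $b=u_{\rb}(g)$. Pick distinct $\tau_1,\dots,\tau_5\in\F_q$ with $\tau_1=0$ and $\tau_2=1$, and put $b_t=u_{\rb}(\tau_tg)$. There are integers $n,n'$ such that
\[
y_t(f):=\cj{b_t}{u_{\ra}(f)}=u_{\ra}(f)\;u_{\ra+\rb}(n\tau_tfg)\;u_{\ra+2\rb}(n'\tau_t^2fg^2),
\]
where the last factor is absent for the large link. These three root subgroups commute. Given a set $T$ of three indices and any index $t$, Lagrange interpolation gives $\lambda_s\in\F_q$ with $\sum_{s\in T}\lambda_s\tau_s^i=\tau_t^i$ for $i=0,1,2$. Hence $y_t(f)=\prod_{s\in T}y_s(\lambda_sf)$.
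\end{proof}

\section{Fillings from admissible triples}\label{sec:vanish}

The goal of this section is the following theorem, in which the group may be infinite.

\begin{theorem}\label{thm:vanish}
If $(A,B,C)$ is admissible, then every closed walk in $X(A,B,C)$ has a filling.
\end{theorem}

\subsection{A commutation lemma}

\begin{lemma}[Five points]\label{lem:five}
Let $L$ be a group whose commutator subgroup $L'$ is an elementary abelian $2$-group. Let $Y,Z\le L$ be abelian subgroups, in each of which every element is a square. Let $Y_1,\dots,Y_5\le Y$ and $Z_1,\dots,Z_5\le Z$ be subgroups such that any three of the $Y_t$ generate $Y$, and any three of the $Z_t$ generate~$Z$. If $Y_t$ commutes with $Z_t$ for every $t$, then $Y$ commutes with~$Z$.
\end{lemma}

\begin{proof}
Write $L'$ additively. Conjugation makes it a module over the commutative ring $\F_2[L/L']$. For $y,y'\in Y$ and $z,z'\in Z$, the usual commutator identities read
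\begin{equation}\label{eq:cocycle}
[yy',z]=[y,z]+y\,[y',z],\qquad [y,zz']=[y,z]+z\,[y,z'].
\end{equation}
Since $yy'=y'y$, the first gives $(y'-1)[y,z]=(y-1)[y',z]$. Likewise the second gives $(z'-1)[y,z]=(z-1)[y,z']$. Together,
\begin{equation}\label{eq:swap}
(y'-1)(z'-1)\,[y,z]=(y-1)(z-1)\,[y',z'].
\end{equation}

Let $K$ be the submodule generated by all the $[y,z]$. Let $\fy$ and $\fy_t$ be the ideals generated by the elements $y-1$ with $y\in Y$ and $y\in Y_t$, respectively. Define $\fz$ and $\fz_t$ similarly. We have three facts.
\begin{enumerate}
\item[(i)] Any three of the $\fy_t$ sum to $\fy$, because $yy'-1=y(y'-1)+(y-1)$. The same holds for $\fz$.
\item[(ii)] $\fy_t\fz_tK=0$, by \eqref{eq:swap} with $y'\in Y_t$ and $z'\in Z_t$.
\item[(iii)] $\fy K=K$. Indeed, in characteristic $2$, \eqref{eq:cocycle} gives $[y^2,z]=(y-1)[y,z]$, and every element of $Y$ is a square. Likewise $\fz K=K$.
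\end{enumerate}

Suppose $K\ne0$. Choose a maximal set $T\subseteq\{1,\dots,5\}$ for which $K_T:=\bigl(\prod_{t\in T}\fy_t\bigr)K$ is nonzero. For $t\notin T$ we have $\fy_tK_T=0$, by maximality. For $t\in T$ we have $\fz_tK_T=0$, by~(ii). Either $T$ or its complement has at least three elements, so (i) gives $\fz K_T=0$ or $\fy K_T=0$. But by~(iii), both of these equal $K_T$, a contradiction.
\end{proof}

\subsection{Admissible groups have no new extensions}

\begin{proposition}\label{prop:ext}
Let $E$ be a group generated by subgroups $A,B,C$. Let $\rho:E\to G$ be a surjective homomorphism that is injective on each of $\langle A,B\rangle$, $\langle A,C\rangle$ and $\langle B,C\rangle$, and suppose $(\rho A,\rho B,\rho C)$ is admissible. If $M=\ker\rho$ is an elementary abelian $2$-group, then $M=1$.
\end{proposition}

\begin{proof}
Each part of Definition~\ref{def:adm} that involves at most two of $A,B,C$ also holds in~$E$. In particular, $W=\langle\cj{c}{B}:c\in C\rangle$ is abelian, and $\langle B,C\rangle=WC$. As $C$ centralizes $A$, the normal closure of $A$ in $E$ is
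\[
N=\langle \cj{w}{A}:w\in W\rangle .
\]
By (A3), $\rho(N)$ is abelian, so $N'\le M$.

\paragraph{Step 1: $N$ is abelian.} Let $S=\{w\in W:A\text{ commutes with }\cj{w}{A}\}$. It suffices to show $S=W$. The set $S$ contains $1$, and by (A2) it is invariant under conjugation by~$C$.

Take $w\in S$ and $b\in B$. With $b_1,\dots,b_5$ as in (A4), set
\[
Y_t=\cj{b_t}{A},\qquad Y=\langle Y_1,\dots,Y_5\rangle,\qquad Z_t=\cj{w}{Y_t},\qquad Z=\cj{w}{Y}.
\]
The group $Y$ lies in $N\cap\langle A,B\rangle$, which embeds in $\rho(N)$, so $Y$ is abelian. By (A1) its elements are squares in $Y$, and by (A4) any three of the $Y_t$ generate it. The same then holds for its conjugate~$Z$. Since $W$ is abelian, $Z_t=\cj{b_t}{(\cj{w}{A})}$, and this commutes with $Y_t=\cj{b_t}{A}$ because $w\in S$. By Lemma~\ref{lem:five} with $L=N$, the group $Y_1=A$ commutes with $Z_2=\cj{wb}{A}$. That is, $wb\in S$.

Thus $SB\subseteq S$. Conjugating gives $S\cdot\cj{c}{B}\subseteq S$ for every $c\in C$, and so $S=W$.

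\paragraph{Step 2: $M$ is trivial.} We have $E=N\langle B,C\rangle$. Write $k\in M$ as $nh$, with $n\in N$ and $h\in\langle B,C\rangle$. Then $\rho(h)\in\rho(N)$, so $\rho(h)=1$ by~(A3), and hence $h=1$. Thus $k\in N$.

Since $N$ is abelian and generated by conjugates of $A$, (A1) gives $k=\ell^2$ for some $\ell\in N$. Then $\rho(\ell)^2=1$. As $G$ has no element of order $2$, we get $\ell\in M$, and therefore $k=\ell^2=1$.
\end{proof}

\subsection{Back to the coset complex}

What remains is a mod-$2$ version of the classical correspondence between loops in a coset complex and relations among its subgroups (see, e.g., \cite{AH93}).

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Let $V$ be the space of finite $1$-chains of $X(A,B,C)$, modulo boundaries of finite $2$-chains. Form the group $V\rtimes G$, with product $(z,g)(z',g')=(z+gz',gg')$. Let $e_{ij}\in V$ be the class of the edge $\{v_i,v_j\}$, and put $e_{ii}=0$. Because $\Delta$ is a triangle, $e_{1i}+e_{1j}=e_{ij}$ for all $i,j$. Define homomorphisms
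\[
s_i:H_i\to V\rtimes G,\qquad s_i(h)=(e_{1i}+he_{1i},\,h).
\]
An element of $H_i\cap H_j$ fixes $e_{ij}$, so $s_i$ and $s_j$ agree on $H_i\cap H_j$. Hence $A,B,C$ have well-defined lifts, and any two of the lifts generate one of the groups $s_i(H_i)$. Let $E$ be generated by the three lifts. The projection $E\to G$ has its kernel in $V$, so it is injective by Proposition~\ref{prop:ext}.

Now take a closed walk whose vertices have colors $i_1,\dots,i_r$, with indices read modulo~$r$. Its $k$th edge is $g_k\{v_{i_{k-1}},v_{i_k}\}$ for some $g_k\in G$. After translating the walk, we may assume $g_1=1$. Consecutive edges share a vertex, so $h_k:=g_k^{-1}g_{k+1}\in H_{i_k}$. We compute
\[
s_{i_1}(h_1)\cdots s_{i_r}(h_r)=\Bigl(\sum_k (g_k+g_{k+1})e_{1i_k},\ 1\Bigr)=\Bigl(\sum_k g_k\,e_{i_{k-1}i_k},\ 1\Bigr).
\]
This element lies in the kernel of $E\to G$, so its first coordinate is zero. That coordinate is the class of the walk in~$V$.
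\end{proof}

\begin{remark}
Lemma~\ref{lem:adm} holds, with the same proof, if the entries are constants rather than linear polynomials. So Theorem~\ref{thm:vanish} also recovers the vanishing results for $q=5$ and $q=7$ that were found by computer in~\cite{OS24}. Some lower bound on $q$ is needed here, since that paper finds nonzero $\F_2$-homology for the ungraded small link at $q=3$.
\end{remark}

\section{Uniform fillings, and the proof of the main theorem}\label{sec:uniform}

\subsection{Filling all short loops at once}

\begin{proposition}\label{prop:uniform}
For each $r$ there is a number $R(r)$ such that, for all odd $q\ge5$ and all $m\ge6$, every closed walk of length at most $r$ in a vertex-link of $\Bq$ has a filling by at most $R(r)$ triangles.
\end{proposition}

\begin{proof}
There are finitely many color sequences of length at most $r$, so we may fix one, say $i_1,\dots,i_\ell$. Let $j$ index all pairs consisting of a link $X(A_j,B_j,C_j)$ as in~\eqref{eq:link}, for any allowed $q$ and $m$, and a closed walk in it with these colors. Let $G_j$ and $H_{i,j}$ be the corresponding groups. Form the full Cartesian products
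\[
G=\prod_jG_j,\qquad A=\prod_jA_j,\qquad B=\prod_jB_j,\qquad C=\prod_jC_j .
\]
By Lemma~\ref{lem:structure}, $G_j=(A_jB_jC_j)^{r_0}$ as a product of sets, $H_{1,j}=(B_jC_j)^{r_0}$, and similarly for $H_{2,j}$ and $H_{3,j}$. Since $r_0$ does not depend on $j$, the subgroups $A,B,C$ generate $G$, and the colored subgroups of $X(A,B,C)$ are $H_i=\prod_jH_{i,j}$. Conditions (A1)--(A4) hold in each coordinate by Lemma~\ref{lem:adm}, and each is preserved under products. So $(A,B,C)$ is admissible.

As in the previous proof, the edges of the $j$th walk are given by elements $g_{k,j}\in G_j$ with $g_{k,j}^{-1}g_{k+1,j}\in H_{i_k,j}$. The elements $g_k=(g_{k,j})_j$ of $G$ satisfy $g_k^{-1}g_{k+1}\in H_{i_k}$, so they define a closed walk in $X(A,B,C)$. By Theorem~\ref{thm:vanish}, it has a filling by some finite number $R$ of triangles.

The projection $G\to G_j$ induces a color-preserving simplicial map onto $X(A_j,B_j,C_j)$. This map commutes with the boundary operator and sends our walk to the $j$th walk. The image of the filling is therefore a filling of the $j$th walk by at most $R$ triangles.
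\end{proof}

\subsection{Proofs of Theorems~\ref{thm:key} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Consider a link $X(A,B,C)$. For $y\in A\cup B\cup C$, the triangles $g\Delta$ and $gy\Delta$ share an edge. By Lemma~\ref{lem:structure}, every vertex is thus within distance $r_0+1$ of $v_1$. Lemma~\ref{lem:cone} and Proposition~\ref{prop:uniform} now give the theorem, with $\delta_0=1/R(2r_0+3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma,\epsilon_0,\mu_0$ be the constants that Theorem~\ref{thm:l2g} provides for $\kappa=\delta_0$, and let $q_0=\max(5,2/\gamma^2)$. Suppose $q\ge q_0$. By Proposition~\ref{prop:op}, the complex $\Bq$ and its vertex-links are connected, each triangle lies in $q^2$ tetrahedra, and each edge-link has $\lambda_2\le\gamma$. Theorem~\ref{thm:key} supplies the remaining hypothesis of Theorem~\ref{thm:l2g}.
\end{proof}

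\begin{thebibliography}{WBCS25}\small
\bibitem[AH93]{AH93} H.~Abels and S.~Holz. Higher generation by subgroups. \emph{J.~Algebra} 160, 1993.
\bibitem[BD01]{BD01} D.~Biss and S.~Dasgupta. A presentation for the unipotent group over rings with identity. \emph{J.~Algebra} 237, 2001.
\bibitem[DD23]{DD23} Y.~Dikstein and I.~Dinur. Coboundary and cosystolic expansion without dependence on dimension or degree. \emph{RANDOM} 2024. arXiv:2304.01608.
\bibitem[DKW18]{DKW18} D.~Dotterrer, T.~Kaufman, and U.~Wagner. On expansion and topological overlap. \emph{Geom.\ Dedicata} 195, 2018.
\bibitem[EK16]{EK16} S.~Evra and T.~Kaufman. Bounded degree cosystolic expanders of every dimension. \emph{STOC} 2016. arXiv:1510.00839.
\bibitem[Gro10]{Gro10} M.~Gromov. Singularities, expanders and topology of maps. Part~2. \emph{Geom.\ Funct.\ Anal.} 20, 2010.
\bibitem[KO18]{KO18} T.~Kaufman and I.~Oppenheim. Construction of new local spectral high dimensional expanders. \emph{STOC} 2018.
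\bibitem[KO21]{KO21} T.~Kaufman and I.~Oppenheim. Coboundary and cosystolic expansion from strong symmetry. \emph{ICALP} 2021. arXiv:1907.01259.
\bibitem[KOW24]{KOW24} T.~Kaufman, I.~Oppenheim, and S.~Weinberger. Coboundary expansion of coset complexes. arXiv:2411.02819.
\bibitem[LMM16]{LMM16} A.~Lubotzky, R.~Meshulam, and S.~Mozes. Expansion of building-like complexes. \emph{Groups Geom.\ Dyn.} 10, 2016.
\bibitem[Mor07]{Mor07} D.~W.~Morris. Bounded generation of $\mathrm{SL}(n,A)$ (after D.~Carter, G.~Keller, and E.~Paige). \emph{New York J.\ Math.} 13, 2007.
\bibitem[OAI26]{OAI26} OpenAI. Bounded-degree coboundary expanders in every dimension. Preprint, \texttt{github.com/openai/math}, 2026.
\bibitem[OP22]{OP22} R.~O'Donnell and K.~Pratt. High-dimensional expanders from Chevalley groups. \emph{CCC} 2022. arXiv:2203.03705.
\bibitem[Opp18]{Opp18} I.~Oppenheim. Local spectral expansion approach to high dimensional expanders part~I: Descent of spectral gaps. \emph{Discrete Comput.\ Geom.} 59, 2018.
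\bibitem[OS24]{OS24} R.~O'Donnell and N.~G.~Singer. Coboundary expansion inside Chevalley coset complex HDXs. arXiv:2411.05916.
\bibitem[OS25]{OS25} R.~O'Donnell and N.~G.~Singer. Low-soundness direct-product testers and PCPs from Kaufman--Oppenheim complexes. arXiv:2511.10514.
\bibitem[OV25]{OV25} I.~Oppenheim and I.~Valentiner-Branth. New cosystolic high-dimensional expanders from KMS groups. Preprint, 2025.
\bibitem[Ste16]{Ste16} R.~Steinberg. \emph{Lectures on Chevalley Groups}. AMS, 2016.
\bibitem[WBCS25]{WBCS25} E.~Wang, A.~Bhoja, C.~Codel, and N.~G.~Singer. Algebra is half the battle: Verifying presentations of graded unipotent Chevalley groups. \emph{ITP} 2025.
\end{thebibliography}

\appendix

\section{The O'Donnell--Pratt facts over non-prime fields}\label{app:op}

Here we prove Proposition~\ref{prop:op} for all odd $q$. The results, and the Cayley graph argument for item~3, are due to~\cite{OP22}.

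\paragraph{Intersections.} If $J$ and $J'$ lie in a common triple, the claim follows from Lemma~\ref{lem:structure} and uniqueness. It therefore suffices to treat two distinct triples $J=K\cup\{\eta\}$ and $J'=K\cup\{\zeta\}$. Choose a functional that is $1$ on $\eta$, is very small and positive on $K$, and vanishes on no root. Its value on $\zeta$ is close to~$-1$. So $J^+$ is positive, and $J'^+\setminus K^+$ is negative. The root elements of $H_{J'}$ that involve $\zeta$ generate a normal subgroup, so every $g\in H_{J'}$ factors as $nk$ with $n\in U^-$ and $k\in H_K$. If also $g\in H_J$, then $n=gk^{-1}\in U^+\cap U^-=1$.

\paragraph{Connectivity.} Let $\Gamma_0$ be generated by the four colored subgroups. Every root is an integer combination of~$\cS$. By adding a multiple of $\alpha+\beta+\psi+\omega=0$, we can make its least coefficient zero, so the root lies in $J^+$ for some triple~$J$. By Lemma~\ref{lem:structure}, $\Gamma_0$ then contains $u_\zeta(f)$ for all roots $\zeta$ and all $f$ with $\deg f\le1$.

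Each long root is a sum $\eta+\theta$ of two long roots, and $[u_\eta(f),u_\theta(x)]=u_{\eta+\theta}(n_{11}xf)$. By induction on degree, $\Gamma_0$ contains all long root elements. Each short root is a sum $\eta+\theta$ with $\eta$ long and $\theta$ short, and $[u_\eta(f),u_\theta(1)]$ is $u_{\eta+\theta}(n_{11}f)$ times a long root element. So $\Gamma_0=\Gamma$.

\paragraph{Edge-links.} An edge-link is a bipartite graph $\CC(H_J;B,C)$, where $J=\{\rb,\rc\}$ is any pair in~$\cS$, $B=H_{\{\rb\}}$ and $C=H_{\{\rc\}}$. Name the roots so that $\rb$ is at least as long as~$\rc$. Then $H_J=W\rtimes C$, where $W$ is the $\F_q$-vector space formed by the root elements with $\rb$-coefficient~$1$. The subspaces $\cj{c}{B}$, for $c\in C$, generate $W$. The element $\cj{c}{b}$ is linear in $b$, and is a polynomial of degree at most $2$ in $c\in C\cong\F_q^2$.

The two-step walk on $H_J/C\cong W$ adds $\cj{c}{b}$ for uniform $b$ and $c$. Its nontrivial eigenvalues are therefore the numbers $\Pr_c[\ell(\cj{c}{B})=0]$, for nonzero linear functionals $\ell$ on~$W$. For some $b$, the polynomial $c\mapsto\ell(\cj{c}{b})$ is nonzero, and so it vanishes with probability at most $2/q$ by the Schwartz--Zippel lemma. Hence $\lambda_2\le\sqrt{2/q}$. \qed

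\end{document}
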